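\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bbT}{\mathbb T}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\PT}{\mathbb P^{\mathbb T}}
\newcommand{\ET}{\mathbb E^{\mathbb T}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\sG}{\mathsf G}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sK}{\mathsf K}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\TC}{T^{\rm C}_n}
\newcommand{\bTC}{\mathbf T^{\mathbf C}_n}
\newcommand{\bfZ}{\mathbf Z}
\newcommand{\Hh}{{\rm(H$_{1/2}$)}}
\newcommand{\Ht}{{\rm(H$_{2}$)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
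\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\numberwithin{equation}{section}

\title{Scaling Limits for the Cover Time of Supercritical\\ Galton--Watson Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limiting law of the cover time of the first $n$ generations of a supercritical Galton--Watson tree by a simple random walk, for almost every tree and for every offspring variable $N$ with finite mean $m$. If $\bbE[N\sqrt{\log_+N}]<\infty$, the limit is a randomly shifted Gumbel, and the last visited vertex converges jointly with it to a sample from the critical cascade measure. If this moment is infinite, the fluctuations are of larger order and Gaussian. The centering $n\log m-\log n$, known for the binary tree, is correct if and only if $\bbE[N\log_+^2N]<\infty$. The main step uses Gaussian isoperimetry to show that the square root of the cover time, measured in local time at the root, is less dispersed than the maximum of the Gaussian free field.
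\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Results}

Let $\bbT$ be a Galton--Watson tree with root $0$, whose offspring variable $N$ has mean $m\in(1,\infty)$. This is the only standing assumption. We write $f$ for the generating function of $N$, $\cS$ for the event that $\bbT$ is infinite and $q:=1-\bbP(\cS)$. The $n$-th generation is $\bbL_n$, the union of generations $0,\dots,n$ is $\bbT_n$, and $\bbT(v)$ consists of $v$ and its descendants. The measure $\bbP$ governs all the randomness, and $\PT$ is its conditional version given $\bbT$. Two moment conditions will turn out to be thresholds:
\[
\text{\Hh}:\ \ \bbE\big[N\sqrt{\log_+N}\big]<\infty\,,\qquad\qquad
\text{\Ht}:\ \ \bbE\big[N\log_+^2N\big]<\infty\,.
\]

Run a continuous time random walk on $\bbT_n$, starting at $0$ and crossing each edge at rate one. Let $\bTC$ be its cover time and $\xi_n$ the last vertex it discovers. Let $\TC$ be the time which it spends at the root before $\bTC$.

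The limits are expressed through the discrete Gaussian free field (DGFF) on $\bbT$. Attach independent $\cN(0,1/2)$ variables $g_v$ to the vertices $v\ne0$, and let $h(x)$ be their sum along the path from $0$ to $x$. With $|x|$ the depth of $x$, put
\[
\beta:=\sqrt{\log m}\,,\qquad V(x):=\beta|x|-h(x)\,,\qquad M_n:=\max_{x\in\bbL_n}h(x)\,,
\]
where $M_n=-\infty$ if $\bbL_n=\emptyset$. There is a function $Z$ of $(\bbT,h)$, unique up to a constant factor, which is finite, positive on $\cS$, and satisfies for all $k$
\begin{equation}\label{e:Z}
Z=\sum_{v\in\bbL_k}Z(v)\,,\qquad Z(v):=\rme^{-2\beta V(v)}Z^v\,.
\end{equation}
Here $Z^v$ is the same function evaluated on the subtree $\bbT(v)$; see Proposition~\ref{p:ABM}. The weights $Z(v)$ define the critical cascade measure on the boundary of $\bbT$. Under \Ht\ we take $Z$ to be the limit of the derivative martingale $\sum_{x\in\bbL_n}V(x)\rme^{-2\beta V(x)}$. Otherwise we fix the factor arbitrarily. Set
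\[
\phi(y):=\bbE\exp\big(-Z\rme^{-2\beta y}\big)\,,
\]
and define deterministic sequences $a_n$ and $b_n$ by
\begin{equation}\label{e:ab}
\bbP\big(\sqrt{\TC}\le a_n\big)=\bbP\big(M_n\le b_n\big)=\phi(0)\,.
\end{equation}
Measured at the root, the cover time has a limit of the same form for all offspring laws.

\begin{mainthm}\label{t:A}
Almost surely on $\cS$, for all $s\in\bbR$ and $v\in\bbT$,
\[
\lim_{n\to\infty}\PT\Big(\sqrt{\TC}-a_n\le s\,,\ \xi_n\in\bbT(v)\Big)
=\ET\Big[\frac{Z(v)}{Z}\exp\big(-Z\rme^{-2\beta s}\big)\Big]\,.
\]
\end{mainthm}

The real cover time undergoes a phase transition. To state it, let
\begin{equation}\label{e:sigma}
\nu_n(v):=\frac{|\bbT_n\cap\bbT(v)|}{|\bbT_n|}\,,\qquad \sigma_n^2:=\sum_{v\ne0}\nu_n(v)^2\,.
\end{equation}
The average of $h$ over $\bbT_n$ equals $\sum_{v\neq0}\nu_n(v)g_v$, so its variance under $\PT$ is $\sigma_n^2/2$.

\begin{mainthm}\label{t:B}
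The following holds almost surely on $\cS$.
\begin{enumerate}
\item[(i)] If \Hh\ holds, the average of $h$ over $\bbT_n$ has a limit $\bar h$ in $L^2(\PT)$. With $\bfZ:=Z\rme^{-2\beta\bar h}$, for all $s\in\bbR$ and $v\in\bbT$,
\[
\lim_{n\to\infty}\PT\Big(\sqrt{\bTC/|\bbT_n|}-a_n\le s\,,\ \xi_n\in\bbT(v)\Big)
=\ET\Big[\frac{Z(v)}{Z}\exp\big(-\bfZ\rme^{-2\beta s}\big)\Big]\,.
\]
\item[(ii)] If \Hh\ fails, then $\sigma_n\to\infty$ and, under $\PT$,
\[
\sigma_n^{-1}\Big(\sqrt{\bTC/|\bbT_n|}-a_n\Big)\Longrightarrow\cN(0,1/2)\,.
\]
\end{enumerate}
\end{mainthm}

Next we locate the centering. Let
\[
a_n^*:=\beta n-\frac1{2\beta}\log n\,,\qquad b_n^*:=\beta n-\frac3{4\beta}\log n\,.
\]

\begin{mainthm}\label{t:C}
We always have $a_{n+1}-a_n\to\beta$ and $a_n-b_n\sim(4\beta)^{-1}\log n$. If \Hh\ holds, then
\[
a_n-b_n-\frac1{4\beta}\log n
\]
has a finite limit. In that case $a_n-a_n^*$ has a finite limit if \Ht\ holds, and tends to $-\infty$ if \Ht\ fails.
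\end{mainthm}

Together, these theorems identify exactly the offspring laws to which the limit theorem for the binary tree extends.

\begin{maincor}\label{c:D}
If \Ht\ holds, there is a deterministic $C_\star\in(0,\infty)$ such that almost surely on $\cS$, for all $s\in\bbR$ and $v\in\bbT$,
\[
\lim_{n\to\infty}\PT\Big(\frac{\bTC}{n|\bbT_n|}-\big(n\log m-\log n\big)\le s\,,\ \xi_n\in\bbT(v)\Big)
=\ET\Big[\frac{Z(v)}{Z}\exp\big(-C_\star\bfZ\rme^{-s}\big)\Big]\,.
\]
If \Ht\ fails, then almost surely on $\cS$ the cover time, so normalized, is not tight under $\PT$.
\end{maincor}

\noindent{\bf Remarks.}

\noindent 1. The case $N\equiv2$, $v=0$ is the limit theorem of \cite{CLS}. Our $\bfZ$ is then the variable used in \cite[Lemma~1.3]{DRZ}, up to a constant factor.

\noindent 2. Theorem~\ref{t:B} and Corollary~\ref{c:D} also hold for the discrete time walk, with $\bTC$ replaced by half the number of steps. See the end of Subsection~\ref{ss:B}.

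\noindent 3. We do not treat $m=\infty$. When \Ht\ fails, we determine the lower order terms of $a_n$ only in terms of $b_n$.

\subsection{Discussion and related works}

Aldous \cite{Ald} found the leading order of the cover time of regular trees. For the binary tree, Bramson and Zeitouni \cite{BZ} proved tightness around the median, Ding and Zeitouni \cite{DZ} found the logarithmic correction, and Belius, Rosen and Zeitouni \cite{BRZ} located the median to within $O(1)$. The limit law is due to Cortines, Louidor and Saglietti \cite{CLS}, who used the isomorphism theorem and the extremal landscape of the DGFF. Dembo, Rosen and Zeitouni \cite{DRZ} gave a second proof through barrier estimates. These two papers are the closest to the present one. We take from them the idea that the two clocks differ by the average of the free field.

Subsequent progress has been mainly in two dimensions. Louidor and Saglietti \cite{LS} obtained the joint limit of the cover time and the last visited vertex for wired planar domains, and our joint statements are modeled on theirs. Limit laws on the torus are given in \cite{DRZ2,Zhou}.

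For supercritical Galton--Watson trees, the order of the cover time was studied by Abe \cite{Abe}, and the leading term is covered by Ding's theorem for general trees \cite{Ding}. Bai \cite{Bai} proved a pure Gumbel limit for walks biased towards the root, assuming $\bbE N^2<\infty$. In that regime the late vertices are nearly independent. We know of no earlier limit law for the unbiased walk on these trees.

Condition \Ht\ is the known threshold for the derivative martingale \cite{Aid,Chen}. A related breakdown of the logarithmic correction for the Fisher--KPP equation is studied in \cite{BH}. Condition \Hh\ has a different origin. We show that it is the threshold for the limit uniform measure on the boundary of $\bbT$ to have finite energy. It is weaker than the Kesten--Stigum condition $\bbE[N\log_+N]<\infty$, without which that measure has dimension zero \cite{Aid2}.

Recursions for the law of the cover time appear already in \cite{Ald,BZ}. Comparing the steepness of fronts goes back to Kolmogorov, Petrovskii and Piskunov \cite{KPP}, and Bachmann \cite{Bac} applied it to branching random walks with log-concave steps. The convergence of $M_n-b_n$, which we reprove on the way, is essentially his result. Our contribution to this method is a comparison between two different recursions, one for the cover time and one for the DGFF.

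\subsection{Proof outline}

The variables $D_n=\sqrt{\TC}$ and $M_n$ satisfy, in law,
\[
D_{n+1}=\max_{i\le N}\big|D_n^{(i)}+\Gamma_i\big|\,,\qquad M_{n+1}=\max_{i\le N}\big(M_n^{(i)}+\operatorname{Re}\Gamma_i\big)\,,
\]
where the $\Gamma_i$ are standard complex Gaussians. Gaussian isoperimetry shows that the distribution function of $D_n$ stays steeper than every solution of the second recursion, and in particular steeper than the traveling wave $\phi$. Far from the origin the two recursions nearly coincide, which prevents any limit point from being strictly steeper than $\phi$. This gives convergence under $\bbP$ with no knowledge of $a_n$, and that is why no moment condition is needed. To pass to $\PT$ we reveal the tree one generation at a time and bound the effect of each generation uniformly in $n$.

Steepness also shows that $a_n-b_n-(4\beta)^{-1}\log n$ is essentially decreasing. Hence a lower bound suffices for its convergence. We obtain one by collecting the contributions of $\operatorname{Im}\Gamma$ along the path to the maximizer of $h$.

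Finally, $\sqrt{\bTC/|\bbT_n|}-\sqrt{\TC}$ is nearly Gaussian with variance $\sigma_n^2/2$. A vertex of $\bbL_j$ with $|\bbL_j|/\sqrt j$ children contributes order one to $\sigma_n^2$ through its $j$ ancestors. There are infinitely many such vertices precisely when \Hh\ fails.

\subsection{Organization of the paper}

Section~\ref{s:2} states five key results and derives the main theorems from them. Section~\ref{s:3} contains the facts quoted from the literature and the two recursions. The key results are proved in Sections~\ref{s:4}--\ref{s:7}, which deal in turn with steepness, the quenched limit, the energy and the centering.

\section{Top-level proofs}\label{s:2}

\subsection{General notation}

The parent of $v$ is $v^-$, its number of children is $N_v$, and its ancestor at depth $k$ is $[v]_k$. The last common ancestor of $x$ and $y$ is $x\wedge y$. We set $\cG_k:=\sigma(\bbT_k)$ and $a_0=b_0:=0$. Constants $C,c\in(0,\infty)$ may depend on the offspring law and may change from line to line. The symbols $O_P$ and $o_P$ refer to bounds in $\PT$-probability.

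Let $L_t(x)$ be the time spent at $x$ before the time spent at the root exceeds $t$. Construct the walk by giving each oriented edge a rate one Poisson clock, which runs while the walk is at its initial vertex. Then
\begin{equation}\label{e:L}
L_t(0)=t\,,\qquad L_t(v)=\ell_v\big(L_t(v^-)\big)\,,
\end{equation}
where the $\ell_v$ are independent copies of a compound Poisson process $\ell$ with rate one and mean one exponential jumps. We use the same $\ell_v$ for all $n$. Under $\PT$, the process $t\mapsto(L_t(x))_{x\in\bbT_n}$ is a L\'evy process. By \eqref{e:L}, the variables $L_t(v)-L_t(v^-)$ are centered and orthogonal, each with variance $2t$.

Let $T_n^v$ be the analog of $\TC$ for the tree $\bbT_n\cap\bbT(v)$ rooted at $v$. It is a function of the processes $\ell_w$ at strict descendants $w$ of $v$. Almost surely, for $v\ne0$ and all $t$, this tree is covered at root time $t$ if and only if $L_t(v)>T_n^v$. Finally, put
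\[
u_n(y):=\bbP\big(\sqrt{\TC}\le y\big)\,,\qquad w_n(y):=\bbP(M_n\le y)\,.
\]

\subsection{Proof of Theorem~\ref{t:A}}

The first two key results give the limit of $\TC$ alone, under $\bbP$ and then under $\PT$.

\begin{thm}[Annealed limit]\label{t:ann}
Both $u_n(a_n+\cdot)$ and $w_n(b_n+\cdot)$ converge pointwise to $\phi$. Both $a_{n+1}-a_n$ and $b_{n+1}-b_n$ tend to $\beta$.
\end{thm}

\begin{thm}[Quenched limit]\label{t:que}
Almost surely, for all $y\in\bbR$,
\[
\lim_{n\to\infty}\PT\big(\sqrt{\TC}\le a_n+y\big)=\ET\exp\big(-Z\rme^{-2\beta y}\big)\,.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Fix a typical infinite tree, so that Theorem~\ref{t:que} applies to every $\bbT(v)$, and work under $\PT$. Fix $k\geq1$ and set
\[
\hat h_n(x):=\frac{a_n^2-L_{a_n^2}(x)}{2a_n}\,.
\]
By the central limit theorem, $\hat h_n\Rightarrow h$ on $\bbT_k$. By Doob's inequality, $L_t(v)-t$ oscillates by $O_P(\sqrt n)$ on an interval of length $O(n)$. Hence for every $K>0$ and $v\in\bbL_k$,
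\begin{equation}\label{e:window}
\sup_{|s|\le K}\Big|\sqrt{L_{(a_n+s)^2}(v)}-\big(a_n+s-\hat h_n(v)\big)\Big|=o_P(1)\,.
\end{equation}
The variables $T_n^v$, $v\in\bbL_k$, are independent of each other and of the local times on $\bbT_k$. Let $E_v$ be mean one exponentials, independent of each other and of $h$. If $\bbT(v)$ is infinite, Theorem~\ref{t:que} and $a_n-a_{n-k}\to\beta k$ give
\[
\sqrt{T_n^v}-a_n\Longrightarrow\frac1{2\beta}\log\frac{Z^v}{E_v}-\beta k\,.
\]
Let $\tau_n^v:=\inf\{t:L_t(v)>T_n^v\}$. By \eqref{e:window}, jointly over such $v$ and jointly with $\hat h_n$,
\[
\sqrt{\tau_n^v}-a_n=\sqrt{T_n^v}-a_n+\hat h_n(v)+o_P(1)\Longrightarrow\frac1{2\beta}\log\frac{Z(v)}{E_v}\,.
\]
These limits are almost surely distinct. The tree $\bbT_k$ and the finite subtrees $\bbT(v)$, for which $Z(v)=0$, are covered by root time $O_P(1)$. So with probability tending to one, $\TC=\max_v\tau_n^v$ and $[\xi_n]_k$ is the maximizing vertex.

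Given $h$, the minimum of $E_v/Z(v)$ is exponential with rate $Z$. It is independent of the minimizer, which equals $v$ with probability $Z(v)/Z$. We conclude that
\begin{equation}\label{e:joint}
\Big(\sqrt{\TC}-a_n\,,\ [\xi_n]_k\,,\ \hat h_n|_{\bbT_k}\Big)\Longrightarrow\big(\zeta\,,\ [\xi]_k\,,\ h|_{\bbT_k}\big)\,.
\end{equation}
Here, given $h$, the variable $\zeta$ has distribution function $\exp(-Z\rme^{-2\beta s})$, and $\xi$ is an independent ray which passes through each $v$ with probability $Z(v)/Z$. This contains the theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{t:B}}\label{ss:B}

The dichotomy comes from the following statement about the tree alone.

\begin{thm}[Energy]\label{t:ene}
Almost surely on $\cS$, the limit $\mu(v):=\lim_n\nu_n(v)$ exists for all $v$. If \Hh\ holds, then $\nu_n\to\mu$ in $\ell^2(\bbT)$. If \Hh\ fails, then $\sum_v\mu(v)^2=\infty$.
\end{thm}

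\begin{proof}[Proof of Theorem~\ref{t:B}]
Work under $\PT$ and let $R_t:=|\bbT_n|^{-1}\sum_{x\in\bbT_n}L_t(x)$. Then
\begin{equation}\label{e:sandwich}
R_{\TC-}\le\bTC/|\bbT_n|\le R_{\TC}\,,\qquad R_t-t=\sum_{v\ne0}\nu_n(v)\big(L_t(v)-L_t(v^-)\big)\,.
\end{equation}
Thus $R_t-t$ is a centered L\'evy process with variance $2t\sigma_n^2$. In particular,
\[
\bar h_n:=\frac{a_n^2-R_{a_n^2}}{2a_n}=\sum_{v\ne0}\nu_n(v)\big(\hat h_n(v)-\hat h_n(v^-)\big)
\]
has variance $\sigma_n^2/2$. By Theorem~\ref{t:A}, $\TC=a_n^2+O_P(n)$. Doob's inequality and \eqref{e:sandwich} therefore give $\bTC/|\bbT_n|=\TC-2a_n\bar h_n+O_P(\sigma_n\sqrt n)$. Since $\sigma_n^2\le n$, taking square roots yields
\begin{equation}\label{e:clock}
\sqrt{\bTC/|\bbT_n|}=\sqrt{\TC}-\bar h_n+O_P\big(\sigma_n/\sqrt n\big)\,.
\end{equation}

Suppose that \Hh\ holds. By Theorem~\ref{t:ene}, $\sigma_n$ is bounded and the averages of $h$ converge to $\bar h=\sum_{v\ne0}\mu(v)g_v$. The terms of $\bar h_n$ with $|v|>k$ have total variance $\frac12\sum_{|v|>k}\nu_n(v)^2$, which tends to $0$ as $k\to\infty$, uniformly in $n$. So \eqref{e:joint} holds jointly with $\bar h_n\Rightarrow\bar h$. Given $h$, the distribution function of $\zeta-\bar h$ is $\exp(-\bfZ\rme^{-2\beta s})$. This proves (i).

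Suppose that \Hh\ fails. Then $\sigma_n\to\infty$ by Theorem~\ref{t:ene} and Fatou's lemma. The Green function of the walk killed at the root is $|x\wedge y|$. By Kac's moment formula \cite{FP}, the L\'evy measure of $R$, which is carried by $(0,\infty)$, has third moment
\[
\frac6{|\bbT_n|^3}\sum_{x,y,z\in\bbT_n}|x\wedge y|\,|y\wedge z|\le\frac{6n}{|\bbT_n|^2}\sum_{x,y\in\bbT_n}|x\wedge y|=6n\sigma_n^2\,.
\]
By the L\'evy--Khintchine formula, the characteristic function of $\bar h_n/\sigma_n$ is therefore $\exp(-\lambda^2/4+O(|\lambda|^3/\sigma_n))$. Since $\sqrt{\TC}-a_n$ is tight, (ii) follows from \eqref{e:clock}.
\end{proof}

For Remark~2, let $J_t(v)$ be the number of jumps of $\ell_v$ in $[0,L_t(v^-)]$. By root time $t$ the walk makes $2\sum_{v}J_t(v)$ steps, the sum being over $\bbT_n\setminus\{0\}$. The process $\sum_{v}(J_t(v)-L_t(v))$ is a centered L\'evy process of variance $t(|\bbT_n|-1)$. So counting steps changes $R_t$ by $O_P(n^2|\bbT_n|^{-1/2})$, uniformly in $t\le2a_n^2$, and \eqref{e:clock} is unaffected.

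\subsection{Proof of Theorem~\ref{t:C} and Corollary~\ref{c:D}}

\begin{prop}\label{p:up}
There is a sequence $\Delta_n=a_n-b_n+o(1)$ such that for all large $n$,
\[
\Delta_{n+1}-\Delta_n\le\frac1{4a_n}+\frac C{n^2}\,.
\]
\end{prop}

\begin{prop}\label{p:low}
There are positive $\varepsilon_n\to0$, with $\varepsilon_n=O(n^{-1/6})$ under \Hh, such that for all large $n$,
\[
a_n\ge(\beta-\varepsilon_n)n\,,\qquad a_n-b_n\ge\sum_{j=1}^n\frac1{4(\beta+\varepsilon_j)j}-C\,.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:C}]
The first claim is part of Theorem~\ref{t:ann}. Put $\Delta_n':=\Delta_n-(4\beta)^{-1}\log n$. For large $n$ the two propositions give
\[
\Delta'_{n+1}-\Delta'_n\le C\Big(\frac{\varepsilon_n}n+\frac1{n^2}\Big)\,,\qquad
\Delta'_n\ge-C-C\sum_{j\le n}\frac{\varepsilon_j}j\,.
\]
Hence $\Delta_n'=o(\log n)$. Under \Hh, the sequence $\Delta_n'$ is bounded below and the positive parts of its increments are summable, so it converges.

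It remains to compare $b_n$ with $b_n^*$. Under \Ht, $b_n-b_n^*$ converges by Proposition~\ref{p:BRW}(c). Suppose that \Ht\ fails and that $b_n\ge b_n^*-K$ along a subsequence. Let $N^\circ$ have mean $m$ and take values in $\{\lfloor m\rfloor,\lfloor m\rfloor+1\}$. Since $j\mapsto s^j$ is convex, its generating function is at most $f$. By the recursion \eqref{e:rec}, the corresponding distribution functions satisfy $w_n^\circ\le w_n$. Proposition~\ref{p:BRW}(c), applied to $N^\circ$, then gives for all large $z$
\[
1-\phi(z)\le\limsup_{n\to\infty}\big(1-w_n^\circ(b_n^*-K+z)\big)\le Cz\rme^{-2\beta z}\,.
\]
By parts (a) and (b) of the same proposition, $\sum_{v\in\bbL_k}(1-\phi(V(v)))\to0$ almost surely. But $\phi(0)=\bbE\prod_{v\in\bbL_k}\phi(V(v))$ by \eqref{e:Z}, so $\phi(0)=1$, a contradiction. Thus $b_n-b_n^*\to-\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:D}]
Let $X_n:=\sqrt{\bTC/|\bbT_n|}-a_n^*$. The normalized cover time in the corollary is tight if and only if $X_n$ is, and in that case it equals $2\beta X_n+o_P(1)$. Under \Ht\ the claim follows from Theorems~\ref{t:B}(i) and~\ref{t:C}, with $C_\star:=\lim_n\rme^{2\beta(a_n-a_n^*)}$. If \Hh\ holds and \Ht\ fails, the same theorems give $X_n\to-\infty$ in probability. If \Hh\ fails, Theorem~\ref{t:B}(ii) rules out tightness for any centering.
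\end{proof}

\section{Preliminaries}\label{s:3}

\subsection{The two recursions}

Let $\Gamma=g+{\rm i}\eta$, where $g$ and $\eta$ are independent $\cN(0,1/2)$ variables. Note that $\bbP(|\Gamma|>r)=\rme^{-r^2}$. The next identity is a form of the classical duality between Bessel processes of dimensions zero and two.

\begin{lem}\label{l:dual}
For $d\ge0$, the variable $\inf\{t:\ell(t)>d^2\}$ has the law of $|d+\Gamma|^2$. Moreover, if $|v|=k\ge1$ and $y\ge0$, then
\[
\PT\big(L_{y^2}(v)>d^2\big)=\bbP\big(|d+\sqrt k\,\Gamma|\le y\big)\,.
\]
\end{lem}

\begin{proof}
The first variable is a sum of $1+\text{Poisson}(d^2)$ independent mean one exponentials. Its Laplace transform is $(1+\lambda)^{-1}\exp(-d^2\lambda/(1+\lambda))$, and so is that of $|d+\Gamma|^2$. This also gives the second claim for $k=1$. The Laplace exponent $\lambda/(1+\lambda)$ of $\ell$ has $k$-th iterate $\lambda/(1+k\lambda)$. So $L_t(v)$ has the law of $k\ell(t/k)$, and the general case follows by scaling.
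\end{proof}

Let $\Gamma_v=g_v+{\rm i}\eta_v$ be independent copies of $\Gamma$ whose real parts are the increments of $h$. Define, starting from the leaves of $\bbT_n$,
\begin{equation}\label{e:D}
D_n^v:=\max\big\{|D_n^w+\Gamma_w|:\ w\in\bbT_n,\ w^-=v\big\}\,,\qquad D_n:=D_n^0\,,
\end{equation}
with $D_n^v=0$ if $v$ has no children in $\bbT_n$. We have $T_n^v=\max_w\inf\{t:\ell_w(t)>T_n^w\}$, the maximum being over the same $w$. By Lemma~\ref{l:dual} and induction, $D_n$ has the law of $\sqrt{\TC}$ under $\PT$. Clearly $D_n\ge M_n$.

For nondecreasing $w:\bbR\to[0,1]$, and for $u$ the distribution function of a variable $D\in[0,\infty)$ independent of $\Gamma$, put
\[
\sG w(y):=\bbE\,w(y-g)\,,\qquad\sK w:=f\circ\sG w\,,\qquad\sQ u(y):=\bbP(|D+\Gamma|\le y)\,.
\]
The operator $\sK$ is monotone and commutes with translations, and $\sK^kw(y)=\bbE\prod_{v\in\bbL_k}w(y-h(v))$. We have $u_0=w_0=1_{[0,\infty)}$ and
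\begin{equation}\label{e:rec}
u_{n+1}=1_{[0,\infty)}\cdot(f\circ\sQ u_n)\,,\qquad w_{n+1}=\sK w_n\,.
\end{equation}
For $n\ge1$, the function $w_n$ is continuous and strictly increasing, with $w_n(-\infty)=\bbP(\bbL_n=\emptyset)\uparrow q$. The function $u_n$ is continuous, apart from a jump of size $f(0)\le q$ at $0$. As $\phi(0)\in(q,1)$, the equations \eqref{e:ab} can be solved, and $a_n\ge b_n$.

\subsection{The DGFF as a branching random walk}

The weights $\rme^{-2\beta V(v)}$, $v\in\bbL_1$, are finitely many and non-lattice. The sum of their $\theta$-th powers has mean $m^{(1-\theta)^2}$. So Theorems~6.2, 3.1 and 2.2 of Alsmeyer, Biggins and Meiners \cite{ABM} apply, and give the following.

\begin{prop}\label{p:ABM}
(a) There is a finite nonnegative function $Z$ of $(\bbT,h)$, not almost surely zero, which satisfies \eqref{e:Z}. It is unique up to a constant factor.

(b) The function $\lambda^{-1}(1-\bbE\rme^{-\lambda Z})$ is slowly varying as $\lambda\downarrow0$.

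(c) Let $w:\bbR\to[0,1]$ be nondecreasing with $w(\infty)=1$, and suppose that it takes some value in $(0,1)$. If $\sK w=w(\cdot-\beta)$, then $w$ is a translate of $\phi$.
\end{prop}

Since $\bbP(Z=0)<1$ is a fixed point of $f$, we have $\{Z>0\}=\cS$ almost surely. Thus $\phi$ increases strictly and continuously from $q$ to $1$. By \eqref{e:Z}, $\sK\phi=\phi(\cdot-\beta)$.

\begin{lem}\label{l:tails}
For every $\gamma\in(0,2\beta)$ and all $y\in\bbR$, we have $1-\phi(y)\le C_\gamma\rme^{-\gamma y}$ and $\phi(y)-q\le C\rme^{cy}$.
\end{lem}

\begin{proof}
The first bound follows from Proposition~\ref{p:ABM}(b). For the second, let $\psi:=\phi-q$ and $\lambda\in(f'(q),1)$. Since $\psi(y)=f(q+\sG\psi(y+\beta))-f(q)$, there is $y_0$ such that $\psi(y)\le\lambda\sG\psi(y+\beta)$ for $y\le y_0$. Hence for all $y$ and any $c>0$,
\[
\psi(y)\le\lambda\,\sG\psi(y+\beta)+\rme^{c(y-y_0)}\,.
\]
Choose $c$ with $\lambda\rme^{c\beta+c^2/4}<1$ and iterate.
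\end{proof}

\begin{prop}\label{p:BRW}
(a) {\rm\cite{Big,Lyo}} Almost surely on $\cS$, $M_n/n\to\beta$ and $\min_{\bbL_n}V\to\infty$.

(b) {\rm\cite[Theorem~1.1]{Chen}} The derivative martingale converges almost surely. Its limit is positive on $\cS$ if \Ht\ holds, and is zero otherwise.

(c) {\rm\cite[Theorem~1.1 and Proposition~1.3]{Aid}} Under \Ht, $w_n(b_n^*+\cdot)$ converges to a translate of $\phi$, and $\limsup_n(1-w_n(b_n^*+z))\le Cz\rme^{-2\beta z}$ for all large $z$.
\end{prop}

In \cite{Aid,Chen} the hypothesis is $\bbE[X\log_+^2X+\tilde X\log_+\tilde X]<\infty$, where $X$ and $\tilde X$ are the sums of $\rme^{-2\beta V}$ and of $2\beta V_+\rme^{-2\beta V}$ over $\bbL_1$. This is equivalent to \Ht. Indeed, both variables are sums of $N$ i.i.d.\ terms $X_i\ge0$ with all moments finite. For convex $\Psi$, Jensen's inequality gives $\bbE\Psi(N\,\bbE X_1)\le\bbE\Psi(\sum_{i\le N}X_i)\le\bbE\Psi(NX_1)$.

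\section{Steepness: Proof of Theorem~\ref{t:ann}}\label{s:4}

\subsection{The comparison}

For nondecreasing $u,w:\bbR\to[0,1]$, say that $u$ is \emph{steeper} than $w$, and write $u\succeq w$, if for all $y,z\in\bbR$ and $\delta>0$,
\[
u(y)>w(z)\quad\Longrightarrow\quad u(y+\delta)\ge w(z+\delta)\,.
\]
Write $u^{-1}(p):=\inf\{y:u(y)\ge p\}$. We use three elementary properties.
\begin{enumerate}
\item[(S1)] The relation $u\succeq w$ is preserved by translating either function, by pointwise limits, by composing both functions with $f$, and by multiplying $u$ by $1_{[0,\infty)}$. Also, $1_{[0,\infty)}\succeq w$ for every $w$.
\item[(S2)] Suppose that $u\succeq w$, that $u(a)=w(b)$, and that one of $u,w$ is continuous and strictly increasing. Then $u(a+y)\ge w(b+y)$ and $u(a-y)\le w(b-y)$ for all $y\ge0$.
\item[(S3)] If $u\succeq w$ are right-continuous, then $u^{-1}-w^{-1}$ is nonincreasing on any interval where both terms are finite.
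\end{enumerate}
Property (S1) is immediate. For (S2), say that $w$ is the continuous and strictly increasing one; the other case is similar. Since $u(a)>w(b-\epsilon)$, we get $u(a+y)\ge w(b+y-\epsilon)$, and we let $\epsilon\downarrow0$. If $u(a-y)>w(b-y)$, then $u(a-y)>w(b-y+\epsilon)$ for some $\epsilon>0$. This gives $u(a)\ge w(b+\epsilon)$, which is false. For (S3), given $p<p'$, apply the definition with $y=u^{-1}(p)$, $z=w^{-1}(p)-\epsilon$ and $\delta=w^{-1}(p')-z$.

Part (a) of the next lemma is classical. Part (b) is the main observation of this paper.

\begin{lem}\label{l:key}
Let $u\succeq w$.
\begin{enumerate}
\item[(a)] We have $\sG u\succeq\sG w$.
\item[(b)] If $u$ is the distribution function of a variable $D\in[0,\infty)$, then $\sQ u\succeq\sG w$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $\sG u(y)>\sG w(z)$. Put $H(x):=u(y+x)-w(z+x)$ and $x_0:=\inf\{x:H(x)>0\}<\infty$. Then $H\le0$ to the left of $x_0$ and $H\ge0$ to its right. Therefore, with $\rme^{-\infty}=0$,
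\[
\sG u(y+\delta)-\sG w(z+\delta)=\frac{\rme^{-\delta^2}}{\sqrt\pi}\int H(x)\rme^{2\delta x-x^2}\rmd x
\ge\rme^{2\delta x_0-\delta^2}\big(\sG u(y)-\sG w(z)\big)\ge0\,.
\]

(b) Let $\Phi$ be the distribution function of $g$. For $y>0$ and $d\ge0$ define $I(y,d)$ by
\[
\Phi\big(I(y,d)\big)=\bbP\big(|d+\Gamma|\le y\big)\,.
\]
The right hand side is the Gaussian measure of a disc of radius $y$. The Gaussian isoperimetric inequality \cite{Bor} states that if a Borel set has measure $\Phi(x)$ under the law of $\Gamma$, then its $\delta$-neighborhood has measure at least $\Phi(x+\delta)$. By the Neyman--Pearson lemma, its translate by a vector of length $\delta$ has measure at least $\Phi(x-\delta)$, half-planes being extremal. Hence
\begin{equation}\label{e:iso}
I(y+\delta,d)\ge I(y,d)+\delta\,,\qquad I(y,d+\delta)\ge I(y,d)-\delta\,.
\end{equation}

Suppose that $\sQ u(y)>\sG w(z)$, so that $y>0$. The map $\psi(d):=-I(y,d)$ is a continuous increasing bijection from $[0,\infty)$ onto $[\psi(0),\infty)$. By \eqref{e:iso}, $\psi(d+\delta)\le\psi(d)+\delta$. Let $\tilde u$ be the distribution function of $\psi(D)$.

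We claim that $\tilde u\succeq w$. If $\tilde u(x)>w(z')$, then $x=\psi(d)$ for some $d\geq 0$, and $u(d)=\tilde u(x)>w(z')$. So $\tilde u(x+\delta)\ge u(d+\delta)\ge w(z'+\delta)$, as claimed.

Now $\sG\tilde u(x)=\bbE\,\Phi(I(y,D)+x)$. In particular $\sG\tilde u(0)=\sQ u(y)>\sG w(z)$. The first inequality in \eqref{e:iso} and part (a) then give
\[
\sQ u(y+\delta)\ge\sG\tilde u(\delta)\ge\sG w(z+\delta)\,.\qedhere
\]
\end{proof}

By \eqref{e:rec}, (S1) and induction, for every nondecreasing $w:\bbR\to[0,1]$ and every $n$,
\begin{equation}\label{e:steep}
u_n\succeq\sK^nw\,,\qquad w_n\succeq\sK^nw\,.
\end{equation}
In particular $u_n\succeq w_n\succeq w_{n+1}$, and both $u_n$ and $w_n$ are steeper than $\phi$. By (S2), for $n\ge1$ and $y\ge0$,
\begin{equation}\label{e:tight}
u_n(a_n+y)\,,\ w_n(b_n+y)\ \ge\ \phi(y)\,,\qquad u_n(a_n-y)\,,\ w_n(b_n-y)\ \le\ \phi(-y)\,.
\end{equation}
With Lemma~\ref{l:tails} this gives, for all $\gamma\in(0,2\beta)$, $n\ge0$ and $y\in\bbR$,
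\begin{equation}\label{e:right}
1-u_n(a_n+y)\le C_\gamma\rme^{-\gamma y}\,,\qquad1-w_n(b_n+y)\le C_\gamma\rme^{-\gamma y}\,.
\end{equation}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{t:ann}]
We begin with $w_n$. By $w_n\succeq w_{n+1}$ and (S2), the sequence $w_n(b_n+y)$ is monotone in $n$ for each $y$. Its limit $w_\infty$ satisfies $w_\infty\ge q$ and $w_\infty(0)=\phi(0)$. By \eqref{e:tight}, $w_\infty(-\infty)=q$ and $w_\infty(\infty)=1$. So $\sK w_\infty$ increases strictly and continuously from $q$ to $1$.

We have $w_{n+1}(b_n+\cdot)\to\sK w_\infty$ and $w_{n+1}(b_{n+1})=\phi(0)$. It follows that $b_{n+1}-b_n$ has a finite limit $\beta'$, and that $\sK w_\infty=w_\infty(\cdot-\beta')$. Proposition~\ref{p:BRW}(a) gives $b_n/n\to\beta$, so $\beta'=\beta$. By Proposition~\ref{p:ABM}(c), $w_\infty=\phi$.

We turn to $u_n$. Let $d\ge0$ and $y\ge1$. If $d+g\le y<|d+\Gamma|$, then either $|\Gamma|>y/2$ or $d+g\in[y-\eta^2/y,y]$. Hence $0\le\sG u_n(y)-\sQ u_n(y)\le C/y$. Since $f$ is $m$-Lipschitz, induction on $k$ shows that for each fixed $k$,
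\begin{equation}\label{e:far}
\lim_{y\to\infty}\ \sup_{n\ge k}\big|u_n(y)-\sK^ku_{n-k}(y)\big|=0\,.
\end{equation}
By Helly's theorem it suffices to identify an arbitrary pointwise subsequential limit $U$ of $u_n(a_n+\cdot)$. We have $U\succeq\phi$ and $U(0)=\phi(0)$. As $a_n\ge b_n\to\infty$, \eqref{e:far} shows that $U$ is also a limit of translates of $\sK^ku_{n-k}$. By \eqref{e:steep}, $w_k\succeq U$ for every $k$. Letting $k\to\infty$ gives $\phi\succeq U$. Applying (S2) in both directions, we get $U=\phi$.

Finally, \eqref{e:far} with $k=1$ now gives $u_{n+1}(a_n+\cdot)\to\sK\phi=\phi(\cdot-\beta)$. Hence $a_{n+1}-a_n\to\beta$.
\end{proof}

\section{From annealed to quenched: Proof of Theorem~\ref{t:que}}\label{s:5}

By monotonicity and the continuity of the limit, it is enough to treat a fixed $y$. Constants in this section may depend on $y$. For $k\le n$ put
\[
\Theta_k^n:=\bbP\big(\sqrt{\TC}\le a_n+y\,\big|\,\cG_k\big)\,,
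\]
so that $\Theta_n^n$ is the quenched probability in the theorem. For $\psi:\bbR\to[0,1]$ and $k\ge1$, put also
\[
\Pi_k(\psi):=\ET\prod_{v\in\bbL_k}\psi(-h(v))\,,\qquad\psi_k^n:=u_{n-k}(a_n+y+\cdot)\,.
\]
Shifting all $g_v$, $v\in\bbL_1$, by $\delta$ changes their law by at most $|\bbL_1||\delta|$ in total variation. Therefore
\begin{equation}\label{e:lip}
\big|\Pi_k(\psi(\cdot+\delta))-\Pi_k(\psi)\big|\le|\bbL_1|\,|\delta|\,.
\end{equation}

\begin{lem}\label{l:gauss}
For all large $n$ and $1\le k\le n^{1/4}$, we have $|\Theta_k^n-\Pi_k(\psi_k^n)|\le C|\bbT_k|n^{-1/4}$.
\end{lem}

\begin{lem}\label{l:sum}
Almost surely, $\sum_k\sup_{n>k}|\Theta_{k+1}^n-\Theta_k^n|<\infty$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:que}]
For fixed $k$, Theorem~\ref{t:ann} gives $\psi_k^n\to\phi(y+\beta k+\cdot)$. By Lemma~\ref{l:gauss} and \eqref{e:Z},
\[
\lim_{n\to\infty}\Theta_k^n=\ET\prod_{v\in\bbL_k}\phi(y+V(v))=\bbE\big[\exp(-Z\rme^{-2\beta y})\,\big|\,\cG_k\big]\,.
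\]
As $k\to\infty$, this martingale tends almost surely to $\ET\exp(-Z\rme^{-2\beta y})$. At the same time, $\sup_{n\ge k}|\Theta_n^n-\Theta_k^n|\to0$ by Lemma~\ref{l:sum}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:gauss}]
Let $\tilde D:=\max_{v\in\bbL_k}(D_n^v+h(v))$, which is $-\infty$ if $\bbL_k=\emptyset$. Then $\tilde D\le D_n$ and $\Pi_k(\psi_k^n)=\bbP(\tilde D\le a_n+y\,|\,\cG_k)$. Outside an event of conditional probability $|\bbT_k|\rme^{-\sqrt n}$, we have $|\Gamma_w|\le n^{1/4}$ for all $w\in\bbT_k\setminus\{0\}$.

Suppose that this holds and that $D_n>a_n+y$. Starting at the root, follow the maximizers in \eqref{e:D}. Each step lowers $D_n^w$ by at most $n^{1/4}$. So the values stay above $\beta n/2$ for $k$ steps, and the path reaches $\bbL_k$. At each of these steps,
\[
|d+\Gamma|\le d+g+\frac{\eta^2}{2(d+g)}\le d+g+Cn^{-1/2}\,.
\]
Hence $\tilde D>a_n+y-Cn^{-1/4}$, and \eqref{e:lip} completes the proof.
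\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:sum}]
Throughout, $k$ is large and $n>k$.

\smallskip\noindent\emph{Step 1: the influence of one vertex.}
Let $t:=(a_n+y)^2$, $Y_v:=\sqrt{L_t(v)}$ and $U:=\sQ u_{n-k-1}$. By \eqref{e:L} and Lemma~\ref{l:dual}, we have $\Theta_{k+1}^n=\Psi((N_v)_{v\in\bbL_k})$, where
\[
\Psi\big((j_v)_{v\in\bbL_k}\big):=\ET\Big[1_{\{L_t>0\text{ on }\bbT_k\}}\prod_{v\in\bbL_k}U(Y_v)^{j_v}\Big]\,.
\]
The function $\Psi$ is $\cG_k$-measurable. Raising one coordinate $j_v$ from $0$ to $j$ lowers it by at most
\begin{equation}\label{e:infl}
\ET\min\big\{1,\,j(1-U(Y_v))\big\}\le\sqrt j\ \ET\sqrt{1-U(Y_v)}\le\sqrt j\,m^{-2k/3}\,.
\end{equation}
To prove the last inequality, fix $\theta\in(0,\beta)$. By \eqref{e:right} and $|d+\Gamma|\le d+|\Gamma|$, we have $1-U(x)\le C\exp(-2\theta(x-a_{n-k-1}))$. By Lemma~\ref{l:dual}, $\PT(Y_v\le\sqrt t-r)\le\rme^{-r^2/k}$ for $r\ge0$. This gives $\ET\rme^{\theta(\sqrt t-Y_v)}\le C\sqrt k\,\rme^{\theta^2k/4}$. By Theorem~\ref{t:ann}, $a_n-a_{n-k-1}\ge\theta k-C$ for all $n>k$. Altogether,
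\[
\ET\sqrt{1-U(Y_v)}\le C\sqrt k\,\rme^{-3\theta^2k/4}\,.
\]
Taking $\theta$ close to $\beta$ yields \eqref{e:infl} for large $k$, uniformly in $n$.

\smallskip\noindent\emph{Step 2: concentration for a single $n$.}
Let $\hat N_v:=N_v1_{\{N_v\le m^k\}}$ and $\hat\Theta^n:=\Psi((\hat N_v)_v)$. Condition on $\cG_k$ and reveal the $\hat N_v$ one at a time. By \eqref{e:infl}, the resulting martingale differences of $\hat\Theta^n$ are bounded by $m^{-k/6}$ and have conditional variance at most $m^{1-4k/3}$. Using $\rme^x\le1+x+x^2$ for $|x|\le1$, we get
\[
\bbE\Big[\exp\Big(\pm m^{k/6}\big(\hat\Theta^n-\bbE[\hat\Theta^n|\cG_k]\big)\Big)\,\Big|\,\cG_k\Big]\le\exp\big(m^{1-k}|\bbL_k|\big)\,.
\]
Consequently
\[
\bbP\Big(|\bbL_k|\le km^k\,,\ \big|\hat\Theta^n-\bbE[\hat\Theta^n|\cG_k]\big|>k^{-2}\Big)\le2\exp\big(mk-k^{-2}m^{k/6}\big)\,.
\]
We also have $|\bbE[\hat\Theta^n|\cG_k]-\Theta_k^n|\le\alpha_k:=|\bbL_k|\,\bbP(N>m^k)$, and $\bbE\sum_k\alpha_k<\infty$ because $\bbE N<\infty$. For the same reason, almost surely for large $k$, $\hat N_v=N_v$ on all of $\bbL_k$. Moreover $\sup_km^{-k}|\bbT_k|<\infty$ almost surely.

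So let $\cN_k\subset\{k+1,k+2,\dots\}$ be any deterministic sets with $|\cN_k|\le\rme^{k^5}$ for large $k$. By the Borel--Cantelli lemma, almost surely for all large $k$,
\begin{equation}\label{e:net}
\max_{n\in\cN_k}\big|\Theta_{k+1}^n-\Theta_k^n\big|\le k^{-2}+\alpha_k\,.
\end{equation}

\smallskip\noindent\emph{Step 3: choice of $\cN_k$.}
Consider the grid $k^{-2}\mathbb Z\cap[-k^2,k^2]$. For $n>\rme^{k^2}$, define the \emph{type} of $n$ to be the list of integers
\[
\Big\lfloor k^2\min\big\{k^2,\,-\log(1-\psi_j^n(x))\big\}\Big\rfloor\,,\qquad j\in\{k,k+1\}\,,\ x\text{ in the grid.}
\]
There are at most $(k^4+1)^{4k^4+2}$ types. Let $\cN_k$ consist of all $n\in(k,\rme^{k^2}]$ and one representative of each type. Then $|\cN_k|\le\rme^{k^5}$ for large $k$.

Let $n$ and $n'$ have the same type, let $j\in\{k,k+1\}$, and write $\psi=\psi_j^n$ and $\psi'=\psi_j^{n'}$. On the grid we have $|\psi-\psi'|\le2k^{-2}(1-\psi)+\rme^{-k^2}$. For grid points $x_1,\dots,x_l$, telescoping gives
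\[
\Big|\prod_i\psi(x_i)-\prod_i\psi'(x_i)\Big|\le\sum_i\big|\psi(x_i)-\psi'(x_i)\big|\prod_{i'<i}\psi(x_{i'})\le2k^{-2}+l\rme^{-k^2}\,.
\]
Round each $-h(v)$, $v\in\bbL_j$, up to the grid, and note that $\PT(|h(v)|>k^2)\le\rme^{-k^2}$. Since $\psi$ and $\psi'$ are nondecreasing,
\[
\Pi_j(\psi)\le\Pi_j\big(\psi'(\cdot+k^{-2})\big)+2k^{-2}+2|\bbL_j|\rme^{-k^2}\,.
\]
By symmetry, \eqref{e:lip} and Lemma~\ref{l:gauss}, it follows that
\[
\big|\Theta_j^n-\Theta_j^{n'}\big|\le(2+|\bbL_1|)k^{-2}+C|\bbT_{k+1}|\rme^{-k^2/4}\,.
\]
This bound and the one in \eqref{e:net} are almost surely summable in $k$, which proves the lemma.
\end{proof}

\section{The energy of the uniform measure: Proof of Theorem~\ref{t:ene}}\label{s:6}

\begin{proof}[Proof of Theorem~\ref{t:ene}]
All statements in this proof are made on $\cS$. Write $z_j:=|\bbL_j|$. Let $\cH$ be generated by the multisets $\{N_v:v\in\bbL_j\}$, $j\ge0$. It determines $\cS$ and all the $z_j$. Permuting the subtrees rooted at $\bbL_j$ does not change these multisets. Hence these subtrees are exchangeable given $\cH\vee\cG_j$. It follows that
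\[
\mu_j(v):=|\bbL_j\cap\bbT(v)|/z_j\,,\qquad j\ge|v|\,,
\]
is a bounded martingale for the filtration $(\cH\vee\cG_j)_j$. Let $\mu(v)$ be its limit and $\mu^*(v)$ its supremum. Since $\nu_n(v)=\sum_{j=|v|}^nz_j\mu_j(v)/\sum_{j=0}^nz_j$, we have $\nu_n(v)\to\mu(v)$ and $\nu_n(v)\le\mu^*(v)$.

By the Seneta--Heyde theorem (see \cite{LP}), $z_{j+1}/z_j\to m$ almost surely. Thus $x_j:=z_j/\sqrt j$ also satisfies $x_{j+1}/x_j\to m$. For large $r$, the last $j$ with $x_j\le r$ is of order $\log r$, and the corresponding $z_j$ is of order $r\sqrt{\log r}$. Summing geometric series, for each $K>0$ and all large $r$ we obtain
\begin{equation}\label{e:series}
\sum_{j\ge1}z_j\min\{1,r^2/x_j^2\}\le Cr\sqrt{\log r}\,,\qquad\sum_{j\ge1}z_j1_{\{r>Kx_j\}}\ge c\,r\sqrt{\log r}\,.
\end{equation}
Here the constants depend on the tree and on $K$.

\smallskip\noindent\emph{Suppose that \Hh\ holds.}
Integrate the first bound in \eqref{e:series} against the law of $N$. This shows that the conditional means of $\sum_{v\in\bbL_j}\min\{1,N_v^2/x_j^2\}$ given $\cG_j$ are summable. Hence so are the variables themselves, almost surely. In particular, the truncation at $1$ is active only finitely often. Therefore
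\[
\sum_jj\pi_j<\infty\,,\qquad\text{where }\ \pi_j:=z_{j+1}^{-2}\sum_{v\in\bbL_j}N_v^2\,.
\]
Pick $x,x'$ independently and uniformly from $\bbL_n$. Given the tree, the mean of $|x\wedge x'|$ is $\sum_{1\le|v|\le n}\mu_n(v)^2$. Let $j<n$. By exchangeability, given $\cH\vee\cG_{j+1}$ and given that $[x]_{j+1}\ne[x']_{j+1}$, these two vertices form a uniform pair of distinct vertices. They are then siblings with probability at most $\pi_j$. So $\bbP(|x\wedge x'|=j\,|\,\cH)\le\pi_j$, and
\[
\bbE\Big[\sum_{1\le|v|\le n}\mu_n(v)^2\,\Big|\,\cH\Big]\le\sum_jj\pi_j+\frac n{z_n}\,.
\]
The right hand side is bounded in $n$. By Doob's $L^2$ inequality, $\bbE[\sum_v\mu^*(v)^2\,|\,\cH]<\infty$. Dominated convergence now gives $\nu_n\to\mu$ in $\ell^2(\bbT)$.

\smallskip\noindent\emph{Suppose that \Hh\ fails.}
Let $\cE:=\sum_{v\ne0}\mu(v)^2$ and fix $K>0$. Given $\cG_j$, the probability that some $v\in\bbL_j$ has $N_v>Kx_j$ is at least $\frac12\min\{1,z_j\bbP(N>r)|_{r=Kx_j}\}$. By the second bound in \eqref{e:series}, these probabilities are not summable. By the conditional Borel--Cantelli lemma, for infinitely many $j$ there is $v\in\bbL_j$ with
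\begin{equation}\label{e:big}
p:=N_v/z_{j+1}\ge K/(2m\sqrt j)\,.
\end{equation}
Work under $\bbP(\cdot\,|\,\cS)$, and condition on a realization of $\bbT_{j+1}$ containing such a $v$. The masses $\mu(w)$, $w\in\bbL_{j+1}$, are exchangeable and add up to $1$. Let $\Sigma$ be the sum of their squares. Since $\mu$ is additive over children,
\[
\cE\ge j\max\{\Sigma,\ \mu(v)^2\}\,.
\]
Given also the multiset of these masses, $\mu(v)$ is the sum of a sample without replacement. It has mean $p$ and variance at most $p\Sigma$. If $\Sigma\le p/8$, Chebyshev's inequality shows that $\mu(v)\ge p/2$ with probability at least $1/2$. Otherwise $\Sigma>p^2/8$. In both cases, $\cE\ge jp^2/8$ with probability at least $1/2$. By \eqref{e:big},
\[
\bbP\big(\cE\ge K^2/(32m^2)\,\big|\,\cG_{j+1},\cS\big)\ge1/2\quad\text{for infinitely many }j\,.
\]
L\'evy's zero-one law gives $\cE\ge K^2/(32m^2)$ almost surely on $\cS$. As $K$ is arbitrary, $\cE=\infty$.
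\end{proof}

\section{The centering: Proof of Propositions~\ref{p:up} and~\ref{p:low}}\label{s:7}

\subsection{Steeper fronts are slower}

Define
\[
A(u):=\frac1{1-q}\int_q^1u^{-1}(p)\,\rmd p\,,
\]
which is simply the mean when $q=0$. Let $X$ have distribution function $u$. For every event $B$ of probability $1-q$ and every $t\in\bbR$,
\begin{equation}\label{e:var}
\bbE[X;B]\le(1-q)A(u)\le(1-q)t+\bbE(X-t)_+\,.
\end{equation}
The first inequality is an equality if $X=u^{-1}(W)$ and $B=\{W>q\}$, with $W$ uniform on $(0,1)$.

\begin{proof}[Proof of Proposition~\ref{p:up}]
Let $\Delta_n:=A(u_n)-A(w_n)$. On $(q,1)$, both $u_n^{-1}-a_n$ and $w_n^{-1}-b_n$ tend to $\phi^{-1}$ by Theorem~\ref{t:ann}. By (S3) they are dominated by $|\phi^{-1}|$, which is integrable by Lemma~\ref{l:tails}. So $\Delta_n=a_n-b_n+o(1)$.

By Lemma~\ref{l:key} and (S3), the function $H:=(\sQ u_n)^{-1}-(\sG w_n)^{-1}$ is nonincreasing on $(q,1)$. The function $f$ maps $(q,1)$ onto itself, and $f'$ is nondecreasing with average $1$ there. A change of variables in \eqref{e:rec} and Chebyshev's association inequality give
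\[
\Delta_{n+1}=\frac1{1-q}\int_q^1H(p)f'(p)\,\rmd p\le\frac1{1-q}\int_q^1H(p)\,\rmd p=A(\sQ u_n)-A(\sG w_n)\,.
\]
Applying \eqref{e:var} to $w_n^{-1}(W)+g$ and $B=\{W>q\}$, we get $A(\sG w_n)\ge A(w_n)$. It remains to show that
\begin{equation}\label{e:drift}
A(\sQ u_n)-A(u_n)\le\frac1{4a_n}+\frac C{n^2}\,.
\end{equation}
Let $D':=|D_n+\Gamma|$ with $\Gamma$ independent of everything else, and let $t:=a_n/2$. By \eqref{e:var} with $B=\cS$,
\begin{equation}\label{e:three}
(1-q)\big(A(\sQ u_n)-A(u_n)\big)\le\bbE[D'-D_n;\cS]+\bbE[(t-D')_+;\cS]+\bbE[(D'-t)_+;\cS^c]\,.
\end{equation}
On $\cS^c$, the size of $\bbT$ has an exponential moment, and hence so does $\sum_{v\ne0}|\Gamma_v|\ge D_n$. So the last term in \eqref{e:three} is exponentially small in $n$. Together with \eqref{e:tight} and Lemma~\ref{l:tails}, this fact also gives, for $0\le z\le a_n/4$,
\begin{equation}\label{e:left}
\bbP(D_n\le a_n-z\,;\cS)=u_n(a_n-z)-q+\bbP(D_n>a_n-z\,;\cS^c)\le C\rme^{-cz}\,.
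\end{equation}
Taking $z=a_n/4$ shows that the middle term in \eqref{e:three} is exponentially small as well.

For the first term, note that $\bbE|d+\Gamma|-d\le1$ for all $d\ge0$. For $d\ge3a_n/4$, a Taylor expansion on $\{|\Gamma|\le d/2\}$ gives
\[
\bbE|d+\Gamma|-d\le\frac1{4d}+\frac C{d^2}\le\frac1{4a_n}+C\,\frac{1+(a_n-d)_+}{a_n^2}\,.
\]
By \eqref{e:left}, the first term is therefore at most $(1-q)/(4a_n)+Cn^{-2}$. This proves \eqref{e:drift}.
\end{proof}

\subsection{The path to the maximizer}

Write $\bar w_n:=1-w_n$ and $F(s):=1-f(1-s)$, so that $\bar w_{n+1}=F\circ\sG\bar w_n$. The function $\kappa(s):=F(s)/(ms)$ is positive and nonincreasing on $(0,1]$, with $\kappa(0+)=1$. Moreover,
\[
m(1-\kappa(s))\le\bbE\big[N\min\{1,Ns\}\big]\le m\sqrt s+\bbE\big[N;N>s^{-1/2}\big]\,.
\]
Under \Hh\ this is $O(|\log s|^{-1/2})$ as $s\downarrow0$. Set
\[
\rho_n:=n^{2/3}-n\log\kappa\big(\rme^{-n^{2/3}}\big)\,.
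\]
Then $n^{2/3}\le\rho_n=o(n)$ in general, and $\rho_n=O(n^{2/3})$ under \Hh. We first need a rough lower bound on the tail of $M_n$.

\begin{lem}\label{l:lower}
For $n\ge2$ and $z\ge0$, we have $\bar w_n(\beta n+z)\ge\exp\big(-2\beta z-\frac{z^2}{n-1}-C\rho_n\big)$.
\end{lem}

\begin{proof}
Let $\epsilon:=\rme^{-n^{2/3}}$, and let $(S_i)_{i\geq0}$ be a random walk from $0$ with $\cN(0,1/2)$ steps. Put
\[
v_j(y):=\epsilon\,(m\kappa(\epsilon))^j\,\bbP\big(y-S_i\ge\beta(j-i)\text{ for }0\le i<j\,,\ S_j>y\big)\,.
\]
Then $v_0=\epsilon\bar w_0$, and $v_j\le\epsilon m^j\bbP(S_j>\beta j)\le\epsilon$ for $j\ge1$. By the Markov property and the monotonicity of $\kappa$,
\[
v_{j+1}\le m\kappa(\epsilon)\,\sG v_j\le F\circ\sG v_j\,.
\]
So $v_j\le\bar w_j$ by induction.

Let $x:=\beta(n-1)+z$. The event in $v_n(\beta n+z)$ contains the intersection of three independent events: $S_{n-1}\in[x-1,x]$; $S_i\le\frac i{n-1}S_{n-1}$ for all $i<n$; and $S_n-S_{n-1}>\beta+1$. The first has probability at least $cn^{-1/2}\rme^{-x^2/(n-1)}$. The second has probability $1/(n-1)$, by cyclic symmetry of the increments. The third has constant probability. Since $\epsilon\kappa(\epsilon)^n=\rme^{-\rho_n}$, the lemma follows.
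\end{proof}

The next lemma shows that high values of $h$ are rarely produced by an unusually large final stretch. Let $r_j:=K\sqrt{j\rho_{2j+1}}$, where $K\geq2$ is a constant.

\begin{lem}\label{l:loc}
If $K$ is large enough, then for all $1\le j\le n$,
\[
\bbP\big(\exists x\in\bbL_n:\ h(x)>b_n\,,\ h(x)-h([x]_{n-j})>\beta j+r_j\big)\le C\rme^{-\beta\sqrt j}\,.
\]
\end{lem}

\begin{proof}
The probability equals $1-\sK^{n-j}\tilde w(b_n)$, where $\tilde w(y):=w_j(\max\{y,\beta j+r_j\})$. Let $z\ge r_j$. Use a first moment bound, then Lemma~\ref{l:lower} together with $(z+\sqrt j)^2\le\frac32z^2+3j$. For large $K$ this gives
\[
\bar w_j(\beta j+z)\le\rme^{-2\beta z-z^2/j}\le\bar w_{2j+1}\big(\beta(2j+1)+z+\sqrt j\big)\,.
\]
By monotonicity, $\tilde w\ge w_{2j+1}(\cdot+\beta(j+1)+\sqrt j)$ on all of $\bbR$. Applying $\sK^{n-j}$, we find that the probability in the lemma is at most $\bar w_{n+j+1}(b_n+\beta(j+1)+\sqrt j)$.

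By \eqref{e:tight}, $w_n(b_n+\cdot)\ge\phi1_{[0,\infty)}$. So for all $k$ and $y$,
\[
w_{n+k}(b_n+\beta k+y)\ge\bbE\prod_{v\in\bbL_k}\phi(y+V(v))-\bbP\Big(\min_{\bbL_k}V<-y\Big)\ge\phi(y)-\rme^{-2\beta y}\,.
\]
Take $k=j+1$ and $y=\sqrt j$, and apply Lemma~\ref{l:tails}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:low}]
Lemma~\ref{l:lower} with $z=0$ and \eqref{e:right} with $\gamma=\beta$ give
\begin{equation}\label{e:first}
a_n\ge b_n\ge\beta n-C\rho_n\,.
\end{equation}

Let $x$ be the maximizer of $h$ on $\bbL_n$. Put $x_j:=[x]_{n-j}$, $s_j:=h(x)-h(x_j)$ and $\bar s_j:=\beta j+r_j$. By Lemma~\ref{l:loc} there is $j_0\geq1$ such that for all $n\ge j_0$, the event
\[
B:=\big\{M_n>b_n\,,\ s_j\le\bar s_j\text{ for all }j_0\le j\le n\big\}
\]
has probability at least $(1-\phi(0))/2$. This event is determined by $(\bbT,h)$. Given $(\bbT,h)$, the variables $\eta_j:=\eta_{x_{j-1}}$ are independent with law $\cN(0,1/2)$.

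Let $e_j:=D_n^{x_j}-s_j$, so that $e_0=0$ and $e_n=D_n-M_n$. By \eqref{e:D},
\begin{equation}\label{e:e}
e_j\ge\sqrt{(s_j+e_{j-1})^2+\eta_j^2}-s_j\ge e_{j-1}\,.
\end{equation}
Put $t_j:=\beta j+2r_j$ and
\[
\delta_j:=\min\Big\{\sqrt{t_j^2+\eta_j^2}-t_j\,,\ j^{-1/2}\Big\}\,,\qquad\Lambda_j:=\sum_{i=j_0}^j\delta_i\,.
\]
Note that $\Lambda_{j-1}\le2\sqrt j\le r_j$. We claim that on $B$ we have $e_j\ge\Lambda_j$ for $j_0-1\le j\le n$. For $j=j_0-1$ this just says $e_j\ge0$. The map $t\mapsto\sqrt{t^2+\eta^2}-t$ is nonincreasing on $\bbR$. So we may replace $s_j$ by $\bar s_j>0$ in \eqref{e:e}, and then replace $e_{j-1}$ by $\Lambda_{j-1}$ by the induction hypothesis. Using the same monotonicity once more, with $\bar s_j+\Lambda_{j-1}\le t_j$,
\[
e_j\ge\sqrt{(\bar s_j+\Lambda_{j-1})^2+\eta_j^2}-\bar s_j\ge\Lambda_{j-1}+\delta_j\,.
\]
This proves the claim.

Given $(\bbT,h)$, the $\delta_j$ are independent, with mean at least $1/(4t_j)-Cj^{-3/2}$ and variance at most $Cj^{-2}$. By Chebyshev's inequality, for a large enough $C$,
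\[
\bbP\Big(D_n>b_n+\sum_{j=1}^n\frac1{4t_j}-C\Big)\ge\frac{1-\phi(0)}4\,.
\]
In view of \eqref{e:right}, this forces $a_n\ge b_n+\sum_{j\le n}1/(4t_j)-C'$. Together with \eqref{e:first}, it proves the proposition with $\varepsilon_n:=(C\rho_n+2r_n)/n$.
\end{proof}

\end{document}
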